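\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\mcD}{\mathcal D}

\title{A short proof of exact multiplicity for a Minkowski-curvature
Neumann problem with a step weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Neumann part of the DEG1 challenge was recently settled by Xiao, who
studied
\[
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'
 +\lambda a_{\mu,h}(t)(e^{u^2}-1)=0,\qquad u'(0)=u'(2h)=0,
\]
with $a_{\mu,h}$ equal to $1$ on $(0,h)$ and to $-\mu$ on $(h,2h)$.
On an open set of parameters $(\lambda,h)$, the positive solutions form a
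curve with exactly two nondegenerate folds, and their number follows the
pattern $1,2,3,2,1$ in $\mu$. We give a short, self-contained proof of
this theorem. One Riccati equation yields both an exact formula for $\mu$
and a sign criterion that excludes folds at small and large amplitudes.
No time map, desingularization or variational estimate is needed.
The argument also applies to $e^{u^p}-1$ for every $p>1$.
\end{abstract}

{\small\bfseries MR(2020)\quad 34B18, 34B15, 34C23.}

\section{Introduction and main result}\label{sec:introduction}

The DEG1 challenge, as reported in \cite{Xiao1}, concerns the equation
\[
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'+a(t)\bigl(e^{u^p}-1\bigr)=0,
\qquad p>1,
\]
where $a$ is a two-step sign-changing weight of negative mean.
Positive Neumann and periodic solutions exist by a theorem of Boscaggin,
Feltrin, and Zanolin \cite{BFZ2023}. The question, prompted by the
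computations in \cite[Section~4.2]{BFZ2021}, is whether they are unique.

Xiao \cite{Xiao1} answered it in the negative by counting the positive
solutions of
\begin{equation}\label{eq:problem}
\begin{cases}
\displaystyle\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'
 +\lambda a_{\mu,h}(t)\bigl(e^{u^2}-1\bigr)=0,&0<t<2h,\\[6pt]
u'(0)=u'(2h)=0.
\end{cases}
\end{equation}
Here $\lambda,h>0$ and $\mu>1$, and the weight $a_{\mu,h}$ equals $1$ on
$(0,h)$ and $-\mu$ on $(h,2h)$. Solutions are taken in $C^1([0,2h])$, with
$|u'|<1$ and $u'/\sqrt{1-(u')^2}$ absolutely continuous, and the equation
is required almost everywhere. Let $N(\lambda,h,\mu)$ count those that are
positive on $[0,2h]$.

For the $p$-Laplacian with a power nonlinearity, two-step weights do give
uniqueness outside two degenerate exponents \cite{BFZ2021,Cagnetta}.
For indefinite Minkowski-curvature Neumann problems, pairs of positive
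solutions were found in \cite{BF2020,MSZ2023} and $S$-shaped components in
\cite{SMY2025}. In a second paper, Xiao \cite{Xiao2} obtained at least
three positive solutions for each $p>1$ and each ratio of the step lengths,
under both boundary conditions. That paper gives no upper bound, and we
know of no proof of the exact count other than the one in \cite{Xiao1}.

We keep the general plan of \cite{Xiao1}: solve for $\mu$ in terms of
$s=u(0)$, fix $L=\lambda h$, and perturb from a reduced curve $M_L$ at
$h=0$. The functions $M_L,Q,R$ below and the identities relating them, the
argument for monotonicity in $\mu$, and the final counting step also come
from that paper. They are proved again here. The simplification has three
sources.
\begin{itemize}
\item A single a priori bound produces the global curve. It replaces the
time map and the study of its singular limit.
\item The flux divided by the nonlinearity satisfies a Riccati-type
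equation. Integrating it gives an exact formula for $(\mu-1)/h$, so no
expansion in $h$ has to be computed. Differentiating it gives a sign
criterion, Lemma~\ref{lem:sign}, that covers both ends of the curve.
This replaces the desingularization at $s=0$ in
\cite[Proposition~3.1]{Xiao1} and the estimates for large $s$ in
\cite[Proposition~3.4]{Xiao1}.
\item The equation $M_L'(s)=0$ can be solved for $L$. The critical points
of all the reduced curves are then read off from one function, in place of
the interval-by-interval analysis of \cite[Proposition~3.3]{Xiao1}.
\end{itemize}
Division by the nonlinearity is a classical device. It shows that the
weight must have negative mean \cite[Remark~2.1]{BFZ2021}, and it underlies
the change of variables used for semilinear equations in
\cite{BZ2015,BG2016}. A related integration by parts appears in
\cite[Lemma~2.3]{Xiao2}. Lemma~\ref{lem:sign} shares with
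\cite[Proposition~3.4]{Xiao1} the idea of excluding a first zero of the
variation of the flux.

\begin{theorem}[Xiao \cite{Xiao1}]\label{thm:main}
One can choose $L_*,h_*>0$ so that the following statements hold for all
$(\lambda,h)$ in
\[
\mcD=\{(\lambda,h)\in(0,\infty)^2:\ h<h_*,\ L_*<\lambda h<2L_*\}.
\]
\begin{enumerate}
\item[(i)] There is exactly one pair $1<\mu_-<\mu_+<\infty$ for which
\begin{equation}\label{eq:count}
N(\lambda,h,\mu)=
\begin{cases}
1,&\mu\in(1,\mu_-)\cup(\mu_+,\infty),\\
2,&\mu\in\{\mu_-,\mu_+\},\\
3,&\mu\in(\mu_-,\mu_+).
\end{cases}
\end{equation}
Both $\mu_-$ and $\mu_+$ depend smoothly on $(\lambda,h)\in\mcD$.
\item[(ii)] The pairs $(\mu,u)$ with $u$ a positive solution form one
smooth curve, with parameter $s=u(0)\in(0,\infty)$. Along it, $\mu$ has
exactly two critical points. They are nondegenerate, and the critical
values are $\mu_-$ and $\mu_+$.
\item[(iii)] The linearized Neumann problem has a one-dimensional kernel at
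the two corresponding solutions, and a trivial kernel at all other positive
solutions.
\end{enumerate}
\end{theorem}

Since we never differentiate at $s=0$, the exponent $2$ plays no special
role, and the same count follows for every $p>1$.

The shooting curve is built in Section~\ref{sec:shooting}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:exponents} treats the other exponents.

\section{The shooting curve}\label{sec:shooting}

We use the notation
\[
g(u)=e^{u^2}-1,\qquad
\ell(u)=\frac{g'(u)}{g(u)}=\frac{2u}{1-e^{-u^2}},\qquad
\psi(v)=\frac{v}{\sqrt{1+v^2}},
\]
and note that $v\psi'(v)=\psi(v)/(1+v^2)$. Put $L=\lambda h$ and
$v=-u_t/\sqrt{1-u_t^2}$, and take $x=t/h$ as the independent variable.
The initial value problem associated with \eqref{eq:problem} is
\begin{equation}\label{eq:system}
u'=-h\psi(v),\qquad v'=La(x)g(u),\qquad u(0)=s,\quad v(0)=0,
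\end{equation}
where $a=1$ on $(0,1)$ and $a=-\mu$ on $(1,2)$. As $|u'|\le|h|$, its
solution exists on $[0,2]$ for all real $s,\mu,L,h$. It is smooth in these
four parameters, by the usual dependence theorem applied on each step.
Write $F(s,\mu)=v(2)$. The positive solutions of \eqref{eq:problem} are
the solutions of \eqref{eq:system} with $F=0$ and $u>0$.

We allow $h=0$ in \eqref{eq:system}, and assume from now on that $(L,h)$
lies in
\[
\Omega=\{(L,h):\ L>1,\ 0\le h<1/(8L)\}.
\]
For $s>0$, let $b(s)=s-\frac12\min\{s^2,1\}>0$.

\begin{lemma}\label{lem:bounds}
If $s>0$, $\mu\ge0$ and $F(s,\mu)\ge0$, then
\begin{equation}\label{eq:bounds}
0\le v\le Lg(s),\quad b(s)\le u\le s\quad\text{on }[0,2],
\qquad \mu\le\frac{g(s)}{g(b(s))}.
\end{equation}
\end{lemma}

\begin{proof}
Since $g\ge0$ on $\mathbb R$, the function $v$ is nondecreasing on $[0,1]$
and nonincreasing on $[1,2]$. Hence $v\ge0$ and $u\le s$. As long as
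$u\ge0$, we have $v\le Lg(s)$ and so
\[
u\ge s-2h\psi(Lg(s))\ge b(s).
\]
The last step uses $\psi(Lg(s))\le2Ls^2$ for $s\le1$ and $\psi<1$ for
$s>1$. Thus $u$ never vanishes, and the bounds hold on $[0,2]$. Finally,
$0\le F(s,\mu)\le Lg(s)-L\mu g(b(s))$.
\end{proof}

\begin{proposition}\label{prop:curve}
For each $s>0$, the function $F(s,\cdot)$ has exactly one positive zero
$\mu_{L,h}(s)$, and $F_\mu<0$ there. This zero is smooth in
$(s,L,h)\in(0,\infty)\times\Omega$, up to $h=0$. The corresponding
trajectory satisfies \eqref{eq:bounds}, and $v>0$ on $(0,2)$.
\end{proposition}

\begin{proof}
We have $F(s,0)=v(1)>0$, while $F(s,\mu)<0$ for large $\mu$ by
Lemma~\ref{lem:bounds}. So a positive zero exists. At any such zero,
\eqref{eq:bounds} gives $u>0$, and therefore $v>0$ on $(0,2)$.
The functions $X=\partial_\mu u$ and $Y=-\partial_\mu v$ vanish at $x=1$
and satisfy
\[
X'=h\psi'(v)Y,\qquad Y'=Lg(u)+L\mu g'(u)X\qquad\text{on }[1,2].
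\]
Here $Y'(1)>0$, and as long as $Y\ge0$ we have $X\ge0$ and $Y'>0$.
Hence $F_\mu=-Y(2)<0$. A function with negative derivative at each of its
zeros has at most one zero in an interval. Smoothness follows from the
implicit function theorem.
\end{proof}

Along any trajectory with $u>0$, the quotient $z=v/g(u)$ satisfies the
Riccati-type equation
\begin{equation}\label{eq:riccati}
z'=La(x)+hP(u,z),\qquad P(u,z)=\ell(u)\,z\,\psi\bigl(g(u)z\bigr).
\end{equation}
On the shooting curve $z(0)=z(2)=0$, so integration gives
\begin{equation}\label{eq:exact}
\mu_{L,h}(s)=1+hH_{L,h}(s),\qquad
H_{L,h}(s):=\frac1L\int_0^2P(u,z)\dd x>0.
\end{equation}
By Proposition~\ref{prop:curve}, this integral is smooth on
$(0,\infty)\times\Omega$, up to $h=0$.

\begin{lemma}\label{lem:ends}
If $h>0$, then $\mu_{L,h}(s)\to1$ as $s\downarrow0$ and
$\mu_{L,h}(s)\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
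The first limit follows from $1<\mu_{L,h}(s)\le g(s)/g(b(s))$, since
$b(s)\sim s$ and $g(s)\sim s^2$ at zero. For the second,
\eqref{eq:riccati} gives $z\ge Lx$ on $[0,1]$, and
$\ell(u)\ge2u\ge2b(s)$. Thus
$H_{L,h}(s)\ge2b(s)\int_0^1x\,\psi\bigl(xg(b(s))\bigr)\dd x\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first show that $H_{L,0}$ has exactly two critical points when $L$ is
large. We then exclude critical points of $\mu_{L,h}$ outside a fixed
compact subinterval of $(0,\infty)$, where a regular perturbation argument
applies. Both steps involve the function
\[
R(s):=-\frac{\ell'(s)}{\ell(s)^2}
=e^{-s^2}-\frac{1-e^{-s^2}}{2s^2}
=\frac{e^{-s^2}}2\Bigl(1-\sum_{n\ge1}\frac{s^{2n}}{(n+1)!}\Bigr).
\]
The last bracket has negative derivative for $s>0$ and decreases from $1$
to $-\infty$. Hence $R$ has a single positive zero $s_0$, and
\begin{equation}\label{eq:R}
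\begin{gathered}
0<R<\tfrac12\ \text{ on }(0,s_0),\qquad R<0\ \text{ on }(s_0,\infty),\\
R(0^+)=\tfrac12,\qquad R'(0^+)=0,\qquad R'(s_0)<0.
\end{gathered}
\end{equation}

\subsection{The reduced curve}

Put $k=Lg(s)$. At $h=0$ we have $\mu=1$, $u\equiv s$ and
$z=L\min\{x,2-x\}$. Therefore
\[
M_L(s):=H_{L,0}(s)=2\ell(s)\int_0^1x\psi(kx)\dd x
=\frac{2\ell(s)I(k)}{k^2},\qquad I(k):=\int_0^kr\psi(r)\dd r.
\]
Logarithmic differentiation gives
\begin{equation}\label{eq:M-derivative}
M_L'=\ell M_L\,\bigl[Q(Lg)-R\bigr],\qquad
Q(k):=\frac{kI'(k)}{I(k)}-2=\frac1{I(k)}\int_0^k\frac{I'(r)}{1+r^2}\dd r,
\end{equation}
where the second form of $Q$ comes from
$k^2\psi(k)-2I(k)=\int_0^kr^2\psi'(r)\dd r$. Thus $Q(k)$ is a weighted mean
of $(1+r^2)^{-1}$ over $(0,k)$. It follows that $Q(0^+)=1$ and
\begin{equation}\label{eq:Q}
Q(k)>\frac1{1+k^2},\qquad
kQ'(k)=\bigl(Q(k)+2\bigr)\Bigl(\frac1{1+k^2}-Q(k)\Bigr)<0.
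\end{equation}
As $k\to\infty$ we have $I(k)\sim k^2/2$, so $Q(k)\to0$ and $kQ'(k)\to0$.
In particular, $Q$ is a decreasing diffeomorphism of $(0,\infty)$ onto
$(0,1)$.

\begin{proposition}\label{prop:reduced}
For all large $L$, the derivative $M_L'$ has exactly two zeros in
$(0,\infty)$. They are simple and lie in $(0,s_0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:M-derivative}, $M_L'>0$ on $[s_0,\infty)$.
On $(0,s_0)$ define
\[
\kappa=Q^{-1}\circ R,\qquad \Lambda=\frac\kappa g,\qquad
\text{so that}\qquad
\frac{\Lambda'}\Lambda=\frac{R'}{\kappa Q'(\kappa)}-\ell .
\]
These functions do not depend on $L$. The bracket in
\eqref{eq:M-derivative} equals $Q(Lg)-Q(\Lambda g)$. Since $Q'<0$, the
function $M_L'$ is a smooth positive multiple of $\Lambda-L$.

As $s\downarrow0$, $\kappa$ has a finite positive limit, $R'\to0$, $g\to0$
and $\ell\to\infty$. Hence $\Lambda\to\infty$ and
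$\Lambda'/\Lambda\to-\infty$. As $s\uparrow s_0$, we have
$\kappa\to\infty$, $\kappa Q'(\kappa)\to0^-$ and $R'\to R'(s_0)<0$. Hence
$\Lambda\to\infty$ and $\Lambda'/\Lambda\to+\infty$.
Choose $s_1<s_2$ with $\Lambda'<0$ on $(0,s_1]$ and $\Lambda'>0$ on
$[s_2,s_0)$. If $L>\max_{[s_1,s_2]}\Lambda$, then $\Lambda-L$ has one
simple zero in each of these two intervals and no other zero.
\end{proof}

\subsection{The two folds}

For fixed $\mu$, the variations $A=\partial_su$ and $B=\partial_sv$ solve
\begin{equation}\label{eq:variation}
A'=-h\psi'(v)B,\qquad B'=La(x)g'(u)A,\qquad A(0)=1,\quad B(0)=0.
\end{equation}
Differentiating $F(s,\mu_{L,h}(s))=0$ gives
\begin{equation}\label{eq:slope}
B(2)=F_s=-F_\mu\,\mu_{L,h}'(s),\qquad F_\mu<0.
\end{equation}
The sign of $B(2)$ is controlled by the derivative of $P$ at fixed $z$,
\begin{equation}\label{eq:Pu}
P_u(u,z)=\ell(u)^2\,z\,\psi(v)\Bigl[\frac1{1+v^2}-R(u)\Bigr],
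\qquad v=g(u)z.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $h>0$ and $s>0$. If the trajectory with $\mu=\mu_{L,h}(s)$ satisfies
$R(u)<(1+v^2)^{-1}$ on $[0,2]$, then $\mu_{L,h}'(s)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:slope}, it suffices to prove $B>0$ on $(0,2]$. We have
$B'(0)>0$, so suppose that $B$ has a first zero $\tau\in(0,2]$. Then $A$
decreases strictly on $[0,\tau]$, and $A(\tau)<1$.

On $[0,1]$ the quantity $h\sqrt{1+v^2}+L\int_0^ug$ is conserved.
Differentiating it in $s$ gives
\[
h\psi(v)B+Lg(u)A=Lg(s).
\]
This cannot hold at $\tau$, where $B=0$, $A<1$ and $0<g(u)\le g(s)$.
Hence $\tau>1$. The left derivative $B'(\tau)=-L\mu g'(u)A(\tau)$ is
nonpositive, so $A(\tau)\ge0$, and $A>0$ on $[0,\tau)$.

By \eqref{eq:riccati}, the function $Z=\partial_sz$ solves the scalar
linear equation
\[
Z'=hP_zZ+hP_uA,\qquad Z(0)=0.
\]
Its forcing term is positive on $(0,\tau)$ by \eqref{eq:Pu} and the
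hypothesis, so $Z(\tau)>0$. But $g(u)Z=B-\ell(u)vA\le0$ at $\tau$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:folds}
There are $L_*>1$ and $h_*>0$ such that, for $L_*\le L\le2L_*$ and
$0<h<h_*$, the derivative $\mu_{L,h}'$ has exactly two zeros $\alpha<\beta$
in $(0,\infty)$. They are simple, and $\mu_{L,h}'>0$ outside
$[\alpha,\beta]$.
\end{proposition}

\begin{proof}
Take $L_*>1$ so that Proposition~\ref{prop:reduced} applies to all
$L\ge L_*$. Define $\delta>0$ by $2L_*g(\delta)=1$, put $S=s_0+1$, and let
$L\in[L_*,2L_*]$.

If $s\le\delta$, then $0\le v\le1$ by \eqref{eq:bounds}, so
$R(u)<\frac12\le(1+v^2)^{-1}$. If $s\ge S$, then $u\ge s-\frac12>s_0$, so
$R(u)<0$. In both cases Lemma~\ref{lem:sign} gives $\mu_{L,h}'(s)>0$
whenever $h>0$ and $(L,h)\in\Omega$.

Likewise, $Q(Lg)>\frac12>R$ on $(0,\delta]$ by \eqref{eq:Q}, so $M_L'>0$
there. Hence $M_L'$ is positive at $\delta$ and at $S$, and has exactly two
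zeros in between, both simple. This property of a function is open in
$C^1([\delta,S])$, and $H_{L,h}'\in C^1([\delta,S])$ depends continuously
on $(L,h)\in\Omega$. So $H_{L,h}'$ has the property on a relatively open
subset of $\Omega$ containing the compact segment $[L_*,2L_*]\times\{0\}$.
This subset contains a strip $[L_*,2L_*]\times[0,h_*)$. Since
$\mu_{L,h}'=hH_{L,h}'$, the proof is complete.
\end{proof}

\subsection{The solution count and the linearized problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L_*,h_*$ from Proposition~\ref{prop:folds}, and let
$(\lambda,h)\in\mcD$. By Proposition~\ref{prop:curve} and \eqref{eq:exact},
the map $s\mapsto(\mu_{L,h}(s),u)$ is a smooth parametrization of all
positive solutions. It is injective and regular because $u(0)=s$.
Proposition~\ref{prop:folds} now gives (ii), with
\[
\mu_+=\mu_{L,h}(\alpha)>\mu_-=\mu_{L,h}(\beta)>1.
\]

By Lemma~\ref{lem:ends}, $\mu_{L,h}$ maps $(0,\alpha]$, $(\alpha,\beta)$
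and $[\beta,\infty)$ bijectively onto $(1,\mu_+]$, $(\mu_-,\mu_+)$ and
$[\mu_-,\infty)$, respectively. This proves \eqref{eq:count}, which in turn
determines $\mu_\pm$. The simple zeros $\alpha,\beta$ are smooth in
$(\lambda,h)$ by the implicit function theorem, and hence so are
$\mu_\pm$. This proves (i).

In the variable $t$, the linearized Neumann problem is
\[
\left(\frac{w_t}{(1-u_t^2)^{3/2}}\right)_t+\lambda a_{\mu,h}(t)g'(u)w=0,
\qquad w_t(0)=w_t(2h)=0.
\]
Since $(1-u_t^2)^{3/2}=\psi'(v)$, this says that the continuous pair
$(w,-w_t/\psi'(v))$, as a function of $x$, solves the linear system in
\eqref{eq:variation}, with second component zero at $x=0$ and $x=2$. The
condition at $x=0$ makes it a multiple of $(A,B)$. The kernel is therefore
one-dimensional if $B(2)=0$ and trivial otherwise. By \eqref{eq:slope},
$B(2)=0$ exactly when $s\in\{\alpha,\beta\}$. This proves (iii).
\end{proof}

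\section{Other exponents}\label{sec:exponents}

The same proof turns the lower bound of \cite[Corollary~3.3]{Xiao2} into
an exact count for steps of equal length.

\begin{corollary}\label{cor:p}
For every $p>1$, Theorem~\ref{thm:main} remains true with $e^{u^p}-1$ in
place of $e^{u^2}-1$, and with $L_*,h_*$ depending on $p$.
\end{corollary}

\begin{proof}
Take $g(u)=e^{|u|^p}-1$, which is $C^1$ on $\mathbb R$ and smooth for
$u>0$. Then $F$ is $C^1$, and it is smooth near every trajectory with
$u>0$. These are the only trajectories at which we differentiated.

In Section~\ref{sec:shooting}, put $b(s)=s-\frac12\min\{s^p,1\}$. Use
$g(s)\le2s^p$ for $s\le1$, $g(s)\sim s^p$ at zero, and
$\ell(u)=pu^{p-1}/(1-e^{-u^p})\ge pu^{p-1}$.

In Section~\ref{sec:proof}, we still have $\ell(0^+)=\infty$, and now
\[
R(s)=\frac{e^{-s^p}}p\Bigl(1-(p-1)\sum_{n\ge1}\frac{s^{pn}}{(n+1)!}\Bigr).
\]
Thus \eqref{eq:R} holds with $1/p\in(0,1)$ in place of $\frac12$.
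Define $\delta$ by $2L_*g(\delta)=\sqrt{p-1}$. For $s\le\delta$, both
$(1+v^2)^{-1}$ and $Q(Lg(s))$ are then at least $1/p$, and so exceed all
values of $R$ on $(0,\infty)$. Nothing else changes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF2020}
A. Boscaggin and G. Feltrin,
Pairs of positive radial solutions for a Minkowski-curvature Neumann
problem with indefinite weight,
\emph{Nonlinear Anal.} 196 (2020), 111807.

\bibitem{BFZ2021}
A. Boscaggin, G. Feltrin, and F. Zanolin,
Uniqueness of positive solutions for boundary value problems associated
with indefinite $\phi$-Laplacian-type equations,
\emph{Open Math.} 19 (2021), 163--183.

\bibitem{BFZ2023}
A. Boscaggin, G. Feltrin, and F. Zanolin,
Positive solutions for a Minkowski-curvature equation with indefinite
weight and super-exponential nonlinearity,
\emph{Commun. Contemp. Math.} 25 (2023), 2250005.

\bibitem{BG2016}
A. Boscaggin and M. Garrione,
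Positive solutions to indefinite Neumann problems when the weight has
positive average,
\emph{Discrete Contin. Dyn. Syst.} 36 (2016); arXiv:1511.03584.

\bibitem{BZ2015}
A. Boscaggin and F. Zanolin,
Second-order ordinary differential equations with indefinite weight: the
Neumann boundary value problem,
\emph{Ann. Mat. Pura Appl.} (4) 194 (2015), 451--478.

\bibitem{Cagnetta}
A. Cagnetta,
A uniqueness result for two-step indefinite $p$-Laplacian equations,
arXiv:2610.06068 (2026).

\bibitem{MSZ2023}
R. Ma, X. Su, and Z. Zhao,
Global structure of positive solutions for a Neumann problem with
indefinite weight in Minkowski space,
\emph{J. Fixed Point Theory Appl.} 25 (2023), 43.

\bibitem{SMY2025}
X. Su, R. Ma, and W. Yang,
$S$-shaped connected components of positive solutions for
Minkowski-curvature Neumann problems with indefinite weight,
\emph{J. Math. Phys.} 66 (2025), 071510.

\bibitem{Xiao1}
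A. Xiao,
Exact multiplicity for a Minkowski-curvature Neumann problem with a step
weight, arXiv:2611.19891 (2026).

\bibitem{Xiao2}
A. Xiao,
Multiple positive solutions of Minkowski-curvature Neumann problems with a
two-step indefinite weight, arXiv:2611.26113 (2026).

\end{thebibliography}

\end{document}
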